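\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\tp}{\tilde\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\rad}{{\rm rad}}
\newcommand{\cD}{\mathcal{D}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of global existence]
{A short proof of global existence for 4-D quasilinear wave equations with rough radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Liu and Wang on global solutions of 4-D quasilinear wave equations with small radial data in $H^3\times H^2$. One multiplier identity and a few pointwise bounds for radial functions yield the a-priori estimate, the convergence of the iteration, and uniqueness.
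\end{abstract}

\maketitle

\section{Introduction}

This paper concerns small radial solutions of the Cauchy problem
\begin{align}
\label{eq}
&\pt^2\phi-\Delta\phi+h(\phi)\Delta\phi=F(\pa\phi),\qquad (t,x)\in(0,\infty)\times\R^4,\\
\label{data}
&\phi(0,\cdot)=f\in H^3_\rad(\R^4),\qquad \pt\phi(0,\cdot)=g\in H^2_\rad(\R^4).
\end{align}
Here $h$ is a smooth function vanishing at $0$, $\pa=(\pt,\nabla)$, and
$$F(\pa\phi)=a|\pt\phi|^p+b|\nabla\phi|^p,$$
with $a,b\in\R$ and an even integer $p\ge2$. The subscript ``rad'' indicates radial functions.

We first recall the earlier work. Global existence for small, smooth and localized data is classical, see H\"ormander \cite{Ho91}. For rough radial data, the first long time results were obtained in three space dimensions, in $H^2\times H^1$. Zhou and Lei \cite{ZL} constructed global solutions when $F=0$ and the data have compact support. Hidano, Wang and Yokoyama \cite{HWY} constructed almost global solutions when $p=2$, by means of a local energy estimate for variable coefficients which extends that of Metcalfe and Sogge \cite{MS}.

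Liu and Wang \cite{LW} proved global existence for \eqref{eq}--\eqref{data}. They combine the estimate of \cite{HWY} with fractional trace inequalities and weighted $L^4$ inequalities, show that an iteration converges up to a time of order $\ep^{-2}$ for data of size $\ep$, and conclude by a continuation argument. For quadratic nonlinearities, Wang \cite{W} later reached every regularity $s>n/2$ in dimensions $n\ge4$, with unconditional uniqueness, using weighted Littlewood--Paley theory and weighted fractional calculus.

Our purpose is to give an elementary proof of the theorem of \cite{LW}, which we state as follows.

\begin{theorem}\label{main}
There are constants $\ep_0,C>0$, depending only on $h,a,b,p$, such that if
$$\ep:=\|(\nabla f,g)\|_{H^2(\R^4)}\le\ep_0,$$
then \eqref{eq}--\eqref{data} has a global solution
$$\phi\in L^\infty_{\rm loc}([0,\infty);H^3_\rad)\cap C^{0,1}([0,\infty);H^2_\rad),
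\qquad \sup_{t\ge0}\|\pa\phi(t)\|_{H^2}\le C\ep .$$
For every $T\in(0,\infty)$ we have $r^{-1/4}(\pa\phi,\phi/r)\in L^2([0,T]\times\R^4)$, where $r=|x|$, and $\phi$ is the only solution in $L^\infty([0,T];H^3_\rad)\cap C^{0,1}([0,T];H^2_\rad)$.
\end{theorem}

\begin{remark}
In \cite{LW} the first space is printed as $L^\infty([0,\infty);H^3_\rad)$. The uniform bound proved there is, as here, the bound for $\|\pa\phi(t)\|_{H^2}$. The remaining part of the norm, $\|\phi(t)\|_{L^2}$, has to be understood locally in time, since it can be unbounded even for the free wave equation. Indeed, let $h=0$, $a=b=0$, $f=0$ and $\hat g(\xi)=\kappa|\xi|^{-3/2}{\bf 1}_{\{|\xi|\le1\}}$. Then $g\in H^2_\rad$ is small when $\kappa>0$ is small, but
$$\|\phi(t)\|_{L^2}^2=c\kappa^2\int_0^1\frac{\sin^2(ts)}{s^2}\,ds\to\infty\qquad(t\to\infty).$$
\end{remark}

We now describe the proof. The general plan, to use local energy decay and the spatial decay of radial functions in an iteration, is that of \cite{HWY,LW}. The starting point is that a small radial function satisfies $|\pa\phi|\lesssim\ep w$, where
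$$w(r)=r^{-1/2}(1+r)^{-1}$$
is decreasing and integrable on $(0,\infty)$. The argument is then shortened in three places.

First, we divide the equation by $1-h(\phi)$, pass to the unknown $r^{3/2}\phi$, and use the single multiplier $\pt+\chi(r)\pa_r$, with $\chi'$ proportional to $w$. This gives the energy and local energy bounds together, with no dyadic summation, and the error terms contain only derivatives of the coefficient. Second, all the nonlinear terms are estimated pointwise, so that no fractional trace inequality or weighted $L^4$ inequality is needed. Third, a factor $e^{-\la t}$ in the same estimate makes the iteration contract on any time interval. This removes the continuation argument and also gives uniqueness.

The individual devices are not new. The multiplier is of Morawetz type \cite{Mo}, and the use of bounded increasing radial profiles follows Rodnianski's appendix to \cite{St} and \cite{MS,HWY}. Conjugating to a one-dimensional equation with a potential is familiar from work on black hole backgrounds, see e.g.\ \cite{BS}. The radial inequalities go back to Strauss \cite{Str} and Ni \cite{Ni}, and exponentially weighted norms for Picard iteration to Bielecki \cite{Bi}. Apart from standard facts on Sobolev spaces, including Hardy's inequality $\|u/r\|_{L^2(\R^4)}\le\|\nabla u\|_{L^2(\R^4)}$, the only result we quote is the solvability of linear wave equations with smooth coefficients.

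\subsubsection*{Notations}
We write $S_T=(0,T)\times\R^4$, $\tp u=(\pa u,u/r)$ and $\nabla^{\le2}u=(u,\nabla u,\nabla^2u)$. Arrays carry the Euclidean norm $|\cdot|$, and $\|u\|_{H^2}=\|\nabla^{\le2}u\|_{L^2(\R^4)}$. With $\sigma=1+1/r$, we have
\begin{equation}\label{weights}
w=\sigma^{1/2}(1+r)^{-3/2},\qquad r^{-1/2}\le\sigma^{1/2}\le2(1+w).
\end{equation}
For $\la\ge0$ and $0<T<\infty$, we set
$$\|u\|_{\la,T}^2=\sup_{0\le t\le T}e^{-\la t}\|\tp u(t)\|_{L^2}^2+\iint_{S_T}e^{-\la t}(\la+w)|\tp u|^2\,dxdt .$$
The notation $A\lesssim B$ means $A\le CB$ with $C$ depending at most on $h,a,b,p$, and $A\approx B$ means $A\lesssim B\lesssim A$. Constants $C_R$ may also depend on $R$.

\section{Preliminaries}

Two lemmas will be used. The first records the consequences of radial symmetry at a fixed time.

\begin{lemma}[Radial estimates]\label{radial}
Let $(\psi,\pt\psi)\in H^3_\rad\times H^2_\rad$ and $N=\|\pa\psi\|_{H^2}$. Then, almost everywhere,
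\begin{equation}\label{rad1}
|\psi|\lesssim N,\qquad
|\pa\psi|\lesssim \frac{N(1+\log\sigma)}{(1+r)^{3/2}},\qquad
|\nabla\pa\psi|\lesssim \frac{N\sigma}{(1+r)^{3/2}}\le\frac Nr,
\end{equation}
\begin{equation}\label{rad2}
\sigma|\nabla\pa\psi|\lesssim|\tp\nabla^{\le2}\psi| .
\end{equation}
In particular, if $N\le R$ and $1\le j\le p$, then
\begin{equation}\label{rad3}
|\pa\psi|^j\le C_RN\sigma^{1/4}(1+r)^{-3/2}\le C_RNw .
\end{equation}
\end{lemma}

\begin{proof}
For a radial function $y\in H^1(\R^4)$ and $k=2,3$,
$$r^ky(r)^2\le2\int_r^\infty|yy'|s^k\,ds\lesssim\|r^{k-3}y\|_{L^2}\|\nabla y\|_{L^2}\lesssim\|y\|_{H^1}^2,$$
where Hardy's inequality is used if $k=2$. The moduli $|\pa\psi|$ and $|\nabla\pa\psi|$ are radial functions with $H^1$ norm $\lesssim N$. Therefore
$$|\pa\psi|+|\nabla\pa\psi|\lesssim Nr^{-1}(1+r)^{-1/2}=N\sigma(1+r)^{-3/2}.$$
This proves the third bound in \eqref{rad1}, and the second one for $r\ge1$. Integrating $|\nabla\pa\psi|\lesssim N/r$ from $r$ to $1$ gives the second bound for $r<1$. Integrating the second bound from $r$ to $\infty$ gives the first.

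For radial $y$ we have $|\nabla^2y|^2=y_{rr}^2+3y_r^2/r^2$, so $|\nabla\pt\psi|/r\le|\nabla^2\pt\psi|$. Since $\nabla\pa\psi$, $\nabla^2\pt\psi$ and $\nabla^2\psi/r$ are all parts of the array $\tp\nabla^{\le2}\psi$, we get \eqref{rad2}. Finally, \eqref{rad3} follows from $(1+\log\sigma)^p\lesssim\sigma^{1/4}$ and \eqref{weights}.
\end{proof}

The second lemma is the linear estimate, in the form in which it will be applied. It does not assume any symmetry.

\begin{lemma}[Local energy estimate]\label{linear}
There are absolute constants $\eta,C_0>0$ with the following property. Let $\la\ge0$, $0<T<\infty$, and $L=\pt^2-\gamma\Delta$, where $\gamma\in C^1(\overline{S_T})$ and
\begin{equation}\label{gamma}
|\gamma-1|\le\tfrac1{10},\qquad|\pa\gamma|\le\eta w .
\end{equation}
If $u,z\in H^2(S_T)$ are scalar or vector valued and satisfy
\begin{equation}\label{hyp}
|Lu|\le\eta(\la+w)\big(|\tp u|+|\tp z|\big)\quad\text{a.e. in }S_T,
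\end{equation}
then $\|u\|_{\la,T}$ and $\|z\|_{\la,T}$ are finite, and
\begin{equation}\label{key}
\|u\|_{\la,T}\le C_0\|\pa u(0)\|_{L^2}+\tfrac12\|z\|_{\la,T}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that, if $\eta$ is small, every $u\in H^2(S_T)$ satisfies
\begin{equation}\label{LE}
\|u\|_{\la,T}^2\le C_1\|\pa u(0)\|_{L^2}^2+C_1\iint_{S_T}e^{-\la t}|Lu|\,|\tp u|\,dxdt
\end{equation}
with an absolute constant $C_1$. We may take $u$ scalar, and sum over the components afterwards. We may also take $u\in C_c^\infty([0,T]\times\R^4)$. Indeed, such functions are dense in $H^2(S_T)$, and by Hardy's inequality $\tp$ is bounded from $H^2(S_T)$ to $C([0,T];L^2)$. So the right side of \eqref{LE} is continuous on $H^2(S_T)$, while Fatou's lemma applies to the left side.

Let $m=1/\gamma\in[1/2,2]$ and $v=r^{3/2}u$. In polar coordinates $x=r\omega$,
\begin{equation}\label{1d}
mv_{tt}-v_{rr}+r^{-2}\big(\tfrac34-\Delta_\omega\big)v=mr^{3/2}Lu .
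\end{equation}
Put $q=\frac34v^2+|\nabla_\omega v|^2$. As $v_r=r^{3/2}\big(u_r+\frac{3u}{2r}\big)$, we have pointwise
\begin{equation}\label{equiv}
v_t^2+v_r^2+q/r^2\approx r^3|\tp u|^2 .
\end{equation}
Let $\chi(r)=\frac1\pi\arctan\sqrt r$, so that $0\le\chi\le1/2$ and $\chi'=w/(2\pi)$. Since $w$ is decreasing, $\chi\ge r\chi'$, and hence
\begin{equation}\label{chi}
-(\chi/r^2)'\ge\chi'/r^2 .
\end{equation}
Define
\begin{align*}
P&=\tfrac12\big(mv_t^2+v_r^2+q/r^2\big)+\chi mv_tv_r,\\
J&=v_tv_r+\tfrac12\chi\big(mv_t^2+v_r^2-q/r^2\big).
\end{align*}
Differentiating, we find
\begin{equation}\label{identity}
\begin{split}
\pt P-\pa_rJ&+\tfrac12\chi'(mv_t^2+v_r^2)-\tfrac12(\chi/r^2)'q\\
&=(mv_{tt}-v_{rr})(v_t+\chi v_r)+\frac{q_t+\chi q_r}{2r^2}\\
&\qquad+\tfrac12(m_t-\chi m_r)v_t^2+\chi m_tv_tv_r .
\end{split}
\end{equation}

We integrate \eqref{identity} over $(0,\infty)\times\mathbb S^3$ with respect to $dr\,d\omega$. The term $\pa_rJ$ drops out, because $J=O(r)$ as $r\to0$. By \eqref{equiv} and \eqref{chi}, the two terms following it have a sum $\gtrsim wr^3|\tp u|^2$. By \eqref{1d} and an integration by parts on $\mathbb S^3$, the second line has the same integral as $mr^{3/2}(Lu)(v_t+\chi v_r)$, which is $O(r^3|Lu||\tp u|)$. By \eqref{gamma}, the third line is $O(\eta wr^3|\tp u|^2)$, so it can be absorbed on the left when $\eta$ is small. Thus $E(t)=\iint P\,dr\,d\omega$ satisfies
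$$E'(t)+c\int_{\R^4}w|\tp u|^2\,dx\le C\int_{\R^4}|Lu|\,|\tp u|\,dx$$
with absolute constants $c,C>0$. Moreover, $\chi\sqrt m\le1/\sqrt2<1$, so \eqref{equiv} and Hardy's inequality give
$$E(t)\approx\|\tp u(t)\|_{L^2}^2\approx\|\pa u(t)\|_{L^2}^2.$$
Multiplying the differential inequality by $e^{-\la t}$ and integrating in time, we obtain \eqref{LE}. In particular, $\|\cdot\|_{\la,T}$ is finite on $H^2(S_T)$.

Now reduce $\eta$ so that $C_1\eta\le1/3$. By \eqref{hyp}, \eqref{LE} and the Cauchy--Schwarz inequality,
$$\|u\|_{\la,T}^2\le\tfrac32C_1\|\pa u(0)\|_{L^2}^2+\tfrac12\|u\|_{\la,T}\|z\|_{\la,T}.$$
This implies \eqref{key} with $C_0=(3C_1/2)^{1/2}$.
\end{proof}

\section{Global Existence}

We prove Theorem \ref{main} by applying Lemma \ref{linear} twice: with $\la=0$ to bound the approximate solutions, and with $\la$ large to compare them. Throughout,
$$L_\psi=\pt^2-(1-h(\psi))\Delta .$$

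\subsection{Approximate solutions}
Let $\cD$ be the class of smooth functions on $[0,\infty)\times\R^4$ which are radial in $x$ and have compact support in each $\overline{S_T}$. We recall the classical existence, uniqueness and finite propagation speed theorem for linear wave equations (see \cite[Section 6.3]{Ho97} or \cite[Chapter I]{So}): if $\gamma-1\in\cD$, $|\gamma-1|\le1/10$ and $G\in\cD$, then for any radial $C_c^\infty$ data the equation $(\pt^2-\gamma\Delta)u=G$ has a unique solution $u\in\cD$.

Choose radial $f_k,g_k\in C_c^\infty(\R^4)$, $k\ge0$, with
\begin{equation}\label{approx}
\|f_k-f\|_{L^2}+\|(\nabla f_k-\nabla f,g_k-g)\|_{H^2}\le2^{-k}\ep .
\end{equation}
(If $\ep=0$, then $f=g=0$ and we take $f_k=g_k=0$.) Starting from $\phi_{-1}=0$, we solve successively
\begin{equation}\label{iter}
L_{\phi_{k-1}}\phi_k=F(\pa\phi_{k-1}),\qquad(\phi_k,\pt\phi_k)|_{t=0}=(f_k,g_k).
\end{equation}
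Since $h(0)=0$ and $F$ is a polynomial with $F(0)=0$, this defines $\phi_k\in\cD$ whenever $\phi_{k-1}\in\cD$ and $|h(\phi_{k-1})|\le1/10$.

\subsection{A-priori estimates}

\begin{lemma}[Higher order estimate]\label{high}
There is $\delta\in(0,1]$, depending only on $h,a,b,p$, such that the following holds. If $\psi\in\cD$ and $N:=\sup_{t\ge0}\|\pa\psi(t)\|_{H^2}\le\delta$, then $\gamma=1-h(\psi)$ satisfies \eqref{gamma}. If also $\phi\in\cD$ and $L_\psi\phi=F(\pa\psi)$, then for every $T$,
\begin{equation}\label{bound}
\|\nabla^{\le2}\phi\|_{0,T}\le C_0\|\pa\phi(0)\|_{H^2}+\tfrac12\|\nabla^{\le2}\psi\|_{0,T}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{radial}, $|\psi|\lesssim N\le1$. Hence $h'(\psi)$ and $h''(\psi)$ are bounded, $|h(\psi)|\lesssim N$ and $|\pa(h(\psi))|\lesssim Nw$. This gives \eqref{gamma} for small $\delta$.

Write $\Phi=|\tp\nabla^{\le2}\phi|$ and $\Psi=|\tp\nabla^{\le2}\psi|$. For $|\alpha|\le2$ we have
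$$L_\psi\nabla^\alpha\phi=\nabla^\alpha\big(F(\pa\psi)\big)-[\nabla^\alpha,h(\psi)]\Delta\phi,$$
and so, by the chain rule,
\begin{align*}
|L_\psi\nabla^{\le2}\phi|\lesssim{}&|\pa\psi|^{p-1}\Psi+\big(|\pa\psi|+|\pa\psi|^2\big)\Phi\\
&+|\pa\psi|^{p-2}|\nabla\pa\psi|^2+|\nabla\pa\psi|\,|\nabla\pa\phi| .
\end{align*}
By \eqref{rad3}, the terms on the first line are $\lesssim Nw(\Phi+\Psi)$. On the second line, the factors $\sigma$ in \eqref{rad1} and \eqref{rad2} cancel:
$$|\nabla\pa\psi|^2\lesssim N(1+r)^{-3/2}\Psi,\qquad
|\nabla\pa\psi|\,|\nabla\pa\phi|\lesssim N(1+r)^{-3/2}\Phi .$$
Since $|\pa\psi|^{p-2}\lesssim\sigma^{1/4}$ and $\sigma^{1/4}(1+r)^{-3/2}\le w$, we conclude that
$$|L_\psi\nabla^{\le2}\phi|\lesssim Nw(\Phi+\Psi).$$
For small $\delta$, this is \eqref{hyp} with $\la=0$, $u=\nabla^{\le2}\phi$ and $z=\nabla^{\le2}\psi$. Lemma \ref{linear} gives \eqref{bound}.
\end{proof}

In the next lemma, the second pair of functions need not be smooth or small.

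\begin{lemma}[Difference estimate]\label{diff}
For each $R\ge1$ there is $\la\ge1$ such that the following holds for every $T$. Let $\psi,\phi$ be as in Lemma \ref{high}. Let $\psi^*,\phi^*\in H^2(S_T)$ be radial, with $L_{\psi^*}\phi^*=F(\pa\psi^*)$ and with $\|\pa\psi^*(t)\|_{H^2}\le R$, $\|\pa\phi^*(t)\|_{H^2}\le R$ for almost every $t$. Then
\begin{equation}\label{contr}
\|\phi-\phi^*\|_{\la,T}\le C_0\|\pa(\phi-\phi^*)(0)\|_{L^2}+\tfrac12\|\psi-\psi^*\|_{\la,T}.
\end{equation}
\end{lemma}

\begin{proof}
Subtracting the equations, we get
$$L_\psi(\phi-\phi^*)=F(\pa\psi)-F(\pa\psi^*)-\big(h(\psi)-h(\psi^*)\big)\Delta\phi^* .$$
By Lemma \ref{radial},
$$|\pa\psi|^{p-1}+|\pa\psi^*|^{p-1}\le C_R\sigma^{1/4},\qquad|\psi|+|\psi^*|\le C_R,\qquad|\Delta\phi^*|\le C_R/r .$$
The mean value theorem therefore gives
$$|L_\psi(\phi-\phi^*)|\le C_R\,\sigma^{1/4}|\tp(\psi-\psi^*)| .$$
For $\la\ge1$, \eqref{weights} shows that $\sigma^{1/4}\le2(\la+w)^{1/2}\le2\la^{-1/2}(\la+w)$. Once $2C_R\la^{-1/2}\le\eta$, Lemma \ref{linear} applies with $u=\phi-\phi^*$ and $z=\psi-\psi^*$.
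\end{proof}

\subsection{Boundedness of the approximate solutions}
Set $\ep_0=\delta/(4C_0)$, and let $\ep\le\ep_0$. We claim that every $\phi_k$ is defined, belongs to $\cD$, and satisfies
\begin{equation}\label{unif}
\sup_{t\ge0}\|\pa\phi_k(t)\|_{H^2}\le\sup_{T>0}\|\nabla^{\le2}\phi_k\|_{0,T}\le4C_0\ep\le\delta .
\end{equation}
This is trivial for $k=-1$. If it holds for $k-1$, then $|h(\phi_{k-1})|\le1/10$ by Lemma \ref{high}, so \eqref{iter} defines $\phi_k\in\cD$. By \eqref{approx} and \eqref{bound},
$$\|\nabla^{\le2}\phi_k\|_{0,T}\le2C_0\ep+\tfrac12\cdot4C_0\ep=4C_0\ep,$$
which closes the induction.

\subsection{Convergence and global existence}
Fix any $T<\infty$, and take $\la$ from Lemma \ref{diff} with $R=1$. Applying \eqref{contr} to the pairs $(\psi,\phi)=(\phi_k,\phi_{k+1})$ and $(\psi^*,\phi^*)=(\phi_{k-1},\phi_k)$, we obtain
$$\|\phi_{k+1}-\phi_k\|_{\la,T}\le2^{1-k}C_0\ep+\tfrac12\|\phi_k-\phi_{k-1}\|_{\la,T},\qquad k\ge0 .$$
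Hence $\sum_k\|\phi_{k+1}-\phi_k\|_{\la,T}<\infty$. Since $\phi_k(t)=f_k+\int_0^t\pt\phi_k$, the sequence converges in $C([0,T];H^1)\cap C^1([0,T];L^2)$. As $T$ is arbitrary, the limit $\phi$ is defined for all $t\ge0$. It is radial and has the data $(f,g)$.

By \eqref{unif} and weak lower semicontinuity, $\|\pa\phi(t)\|_{H^2}\le4C_0\ep$ for all $t$. It follows that $\phi$ is Lipschitz from $[0,\infty)$ to $H^2$ and locally bounded in $H^3$. By Fatou's lemma $\|\phi\|_{\la,T}<\infty$, and then \eqref{weights} gives $r^{-1/4}\tp\phi\in L^2(S_T)$.

To see that $\phi$ solves \eqref{eq}, let $s=2-1/p$. By interpolation with \eqref{unif},
$$(\phi_k,\pt\phi_k)\to(\phi,\pt\phi)\quad\text{in }C([0,T];H^{s+1}\times H^s).$$
In $\R^4$ we have $H^s\subset L^{2p}$ and $H^{s+1}\subset L^\infty\cap H^2$. Thus $F(\pa\phi_{k-1})\to F(\pa\phi)$ and $(1-h(\phi_{k-1}))\Delta\phi_k\to(1-h(\phi))\Delta\phi$ in $C([0,T];L^2)$, and we may pass to the limit in \eqref{iter} in the sense of distributions.

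\subsection{Uniqueness}
Let $\phi^*\in L^\infty([0,T];H^3_\rad)\cap C^{0,1}([0,T];H^2_\rad)$ be any solution of \eqref{eq}--\eqref{data}. Then $\|\pa\phi^*(t)\|_{H^2}\le R$ for some $R\ge1$ and almost every $t$. Since $H^3\subset L^\infty$ and $H^2\subset L^{2p}$, the equation gives $\pt^2\phi^*\in L^\infty([0,T];L^2)$, so $\phi^*\in H^2(S_T)$. Lemma \ref{diff}, applied to the pairs $(\phi_{k-1},\phi_k)$ and $(\phi^*,\phi^*)$, provides $\la$ such that
$$\|\phi_k-\phi^*\|_{\la,T}\le2^{-k}C_0\ep+\tfrac12\|\phi_{k-1}-\phi^*\|_{\la,T},\qquad k\ge0 .$$
Therefore $\|\phi_k-\phi^*\|_{\la,T}\to0$, and $\phi^*=\phi$ on $S_T$. Theorem \ref{main} is proved. \qed

\end{document}
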